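# Cyclic symmetrization and the cyclic Formality morphism

Claude

*Autonomous unpublished manuscript*

1. Introduction
2. The formula with dashed pairs
3. An explicit cyclic Formality morphism
4. Globalization
5. How far symmetrization goes

**Abstract.** Shoikhet obtained the cyclic Hochschild–Kostant–Rosenberg map by symmetrizing the first component of a graph expansion. He conjectured that symmetrizing all the components gives an $L_\infty$-morphism. We show that on $\mathbb R^d$, $d\ge3$, symmetrization can be made to satisfy the first two $L_\infty$-equations but never the first three, whatever the higher components are. We also show that the conjectured formula, and the later formula of Willwacher and Calaque, violate the second equation in every dimension. We give an explicit formula that satisfies all the equations.

## 1. Introduction

**1.1.** Let $M$ be a smooth manifold of dimension $d\ge1$. Write $T^\ell$ for the $\ell$-vector fields and $D^m$ for the polydifferential operators with $m$ arguments. They have Lie degrees $\ell-1$ and $m-1$. The *order* of an operator counts the derivatives on all its arguments together.

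The space $T$ carries the Schouten bracket. The space $D$ carries the Gerstenhaber bracket, which is the graded commutator of
$$\phi\circ\psi=\sum_i(-1)^{(i-1)(m'-1)}\phi\circ_i\psi,\qquad \psi\in D^{m'}.$$
The Hochschild differential is $b=[\mu,\cdot]$, where $\mu$ is the product of functions. The map
$$\varphi_{\rm HKR}(\gamma)(f_1,\dots,f_\ell)=\frac{(-1)^{\ell(\ell-1)/2}}{\ell!}\,\gamma(df_1,\dots,df_\ell)$$
is a quasiisomorphism $T\to D$. Kontsevich [K] extended it to an $L_\infty$-morphism $\mathcal U$; see [AMM] for the signs.

An $L_\infty$-morphism to $D$ from a dg Lie algebra with differential $\delta$ is a sequence of maps $F_n$ satisfying, with Koszul signs,
$$bF_n(x_1,\dots,x_n)+\frac12\sum_{\substack{I\sqcup J=\{1,\dots,n\}\\ I,J\neq\emptyset}}\pm[F_{|I|}(x_I),F_{|J|}(x_J)]=\sum_i\pm F_n(\dots,\delta x_i,\dots)+\sum_{i<j}\pm F_{n-1}([x_i,x_j],\dots).\tag{$E_n$}$$

**1.2.** Fix a volume form $\Omega$. We identify $\psi\in D^m$ with the functional $\int f_0\,\psi(f_1,\dots,f_m)\,\Omega$ of $m+1$ compactly supported functions. The cyclic shift $C$ is given by
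$$\int f_0\,(C\psi)(f_1,\dots,f_m)\,\Omega=(-1)^m\int f_m\,\psi(f_0,\dots,f_{m-1})\,\Omega .$$
On $D^m$ put
$$N=1+C+\dots+C^m,\qquad P=\frac N{m+1}.$$
The image $D_{\rm cycl}$ of the projector $P$ is a dg Lie subalgebra of $D$ [S, 1.3.2].

Let $u$ have degree 2. For $s=0,1$, let $\mathfrak g_s$ be $T[u]$ with the $u$-linear bracket and the differential $s\,u\,\mathrm{div}$. In coordinates with $\Omega$ constant, $\mathrm{div}=\sum_i\frac{\partial}{\partial\eta_i}\frac\partial{\partial x_i}$, where $\eta_i$ is the odd variable representing $\partial/\partial x_i$.

For $\gamma\in T^\ell$ and $m=\ell+2k$ set
$$\tilde\varphi(\gamma u^k)(f_1,\dots,f_m)=(-1)^{\ell(\ell-1)/2}\frac{k!}{m!}\sum_I\gamma(df_{i_1},\dots,df_{i_\ell})\prod_{j\notin I}f_j.\tag1$$
The sum is over the sets $I=\{i_1<\dots<i_\ell\}\subset\{1,\dots,m\}$ whose complement is a disjoint union of pairs $\{j,j+1\}$.

The main theorem of Shoikhet [S, 2.3] says that the cyclic HKR map $\varphi=P\tilde\varphi:\mathfrak g_1\to D_{\rm cycl}$ satisfies $(E_1)$ and is a quasiisomorphism. On $\mathbb R^d$ he defined maps $\tilde{\mathcal C}_n$, with $\tilde{\mathcal C}_1=\tilde\varphi$, intended to form an $L_\infty$-morphism $\mathfrak g_0\to D$. His Conjecture 1 asserts that $P\tilde{\mathcal C}$ is an $L_\infty$-morphism on divergence-free elements. His Conjecture 2, the main one, asserts this on all of $\mathfrak g_1$.

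**1.3.** Felder and Shoikhet [FS] proved that $\mathcal U$ takes cyclic values on divergence-free fields when $\Omega$ is constant. Willwacher and Calaque [WC] gave a formula involving graphs with loops. From it they deduced Conjecture 1 and the existence of an $L_\infty$-quasiisomorphism $\mathfrak g_1\to D_{\rm cycl}$, which Kontsevich had conjectured. Versions for BV and gravity structures are in [C] and [CW].

To our knowledge Conjecture 2 has remained open. A sentence commented out in the arXiv source of [WC] tentatively suggests, without argument, that it is false.

**1.4. Results.** The first theorem extends Shoikhet's theorem from $(E_1)$ to $(E_2)$ and shows that this is optimal.

**Theorem A.**

(i) *For every volume form on $\mathbb R^d$ there is an $L_\infty$-morphism $F:\mathfrak g_0\to D$ with $F_1=\tilde\varphi$ such that $PF:\mathfrak g_1\to D_{\rm cycl}$ satisfies $(E_1)$ and $(E_2)$.*

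(ii) *Let $(M,\Omega)$ be arbitrary, with $d\ge3$. There is no $L_\infty$-morphism $F:\mathfrak g_0\to D$ with $F_1=\tilde\varphi$ such that $PF:\mathfrak g_1\to D_{\rm cycl}$ satisfies $(E_1)$, $(E_2)$ and $(E_3)$.*

In (ii) the maps $F_n$ need not be local, equivariant or given by graphs. Thus no change of weights or of angle map can rescue Conjecture 2. For $d\le2$ we do not determine how many equations can be satisfied.

Section 2 shows that the formulas of [S] and [WC] themselves fail $(E_2)$ for every $d\geq1$. In particular Conjecture 1, as stated, is false too. The second theorem supplies correct formulas.

**Theorem B.** *Let $M\subset\mathbb R^d$ be open and $\Omega$ constant. Formula (4) below defines $L_\infty$-morphisms*
$$\mathcal F^0:\mathfrak g_0\to D,\qquad\mathcal F^1:\mathfrak g_1\to D_{\rm cycl},$$
*with $\mathcal F^0_1=\tilde\varphi$ and $\mathcal F^1_1=\varphi$. They agree on divergence-free arguments, $\mathcal F^0$ extends $\mathcal U$, and $\mathcal F^1$ is a quasiisomorphism.*

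This covers every volume form $\rho\,dx$ on $\mathbb R^d$, since the form becomes constant when $x_1$ is replaced by $\int_0^{x_1}\rho\,dx_1$.

The architecture of (4), in which a 1-form is assigned to a loop and its differential to $u$, is that of [WC]. The proof of cyclicity follows [FS] and [WC]. The new ingredient is the 1-form (3), which depends on the interior points as well as on the boundary points.

## 2. The formula with dashed pairs

**2.1.** In [S, 3.1], each factor $u$ at a vertex is represented by a *dashed pair*. This is a pair of edges from that vertex to two consecutive points of the real line. The edges enter the weight but differentiate nothing. On divergence-free arguments the morphism $\mathcal U^{cyc}$ of [WC] is given by the same rule.

**Proposition.** *For every $d\ge1$, every volume form and every angle map, $\tilde{\mathcal C}$ and $P\tilde{\mathcal C}$ violate $(E_2)$ on a pair of divergence-free elements. So does $\mathcal U^{cyc}$. Hence Theorem 3.1.5 and Conjectures 1 and 2 of [S] are false as stated.*

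*Proof.* Choose a vector field $\xi$ with $\mathrm{div}\,\xi=0$ and a function $g$ with $\xi(g)\ne0$. For all three formulas the first component sends
$$g\mapsto g,\qquad \xi(g)u\mapsto\pm\tfrac12\xi(g)f_1f_2,\qquad \xi u\mapsto\psi=\pm\tfrac16\big(\xi(f_1)f_2f_3+f_1f_2\,\xi(f_3)\big).$$
These operators are already cyclic; compare [S, 2.2].

By degree, the second component at $(\xi u,g)$ lies in $D^1$. It vanishes, because a dashed pair needs two real points. Evaluated at $f_1=f_2=1$, equation $(E_2)$ therefore reads
$$\psi(g,1,1)-\psi(1,g,1)+\psi(1,1,g)=\pm\tfrac12\xi(g).$$
The left side is $\pm\frac13\xi(g)$. ∎

**2.2.** *Remark.* The Stokes arguments break down on strata where interior points collapse to the real line away from the existing real points. The new real point may land between the ends of a dashed pair. These strata contribute nothing when all arguments have Lie degree 1, so the construction of star-products in [WC] is unaffected.

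## 3. An explicit cyclic Formality morphism

**3.1. Configuration spaces.** Let $\overline C_{n,m}$ be Kontsevich's compactified space of $n$ points in the upper half-plane and $m$ increasing real points $\bar1,\dots,\bar m$ [K, §5]. We regard $\infty$ as one more boundary point $\bar0$.

For an interior point $v$ and any other point $w$, write
$$\frac{z_w-z_v}{z_w-\bar z_v}=r_{vw}\exp(2\pi i\,\theta_{vw}).$$
The maps $r_{vw}\in[0,1]$ and $\theta_{vw}\in\mathbb R/\mathbb Z$ extend smoothly to $\overline C_{n,m}$, and $2\pi\theta_{vw}$ is the harmonic angle. We have $r_{vw}=1$ for boundary points $w$, and $\theta_{v\bar0}=0$.

There are two kinds of strata of codimension 1.

* (S1) A set $I$ of at least two interior points collapses to an interior point $*$.
* (S2) Some interior points and some consecutive real points collapse to a real point $*$. Either set may be empty.

Each stratum is the product of an inner and an outer configuration space.

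**3.2. The forms $A_v$.** List a finite nonempty family of points of $\mathbb R/\mathbb Z$ in cyclic order as $\theta_{(1)},\dots,\theta_{(p)}$. Let $t_j$ be the length of the arc from $\theta_{(j)}$ to the next point, so that $\sum t_j=1$. Put
$$\alpha=\sum_jt_j\,d\theta_{(j)}.\tag2$$
This is the connection form on polygons from [K′], also used in [WC]. Repeating a member of the family does not change $\alpha$. Adding a function $c$ to all the members adds $dc$ to $\alpha$.

**Definition.** For an interior point $v$ let $S_v(r)=\{w\ne v:\ r_{vw}>r\}$, and set
$$A_v=\int_0^1\alpha\big((\theta_{vw})_{w\in S_v(r)}\big)\,dr.\tag3$$

Thus $A_v$ is a finite sum $\sum_Sp_S\,\alpha((\theta_{vw})_{w\in S})$ over the sets $S$ containing all the boundary points. The coefficient $p_S$ is the positive part of $\min_{w\in S}r_{vw}-\max_{w\notin S\cup\{v\}}r_{vw}$, with $\max\emptyset=0$.

The $p_S$ are Lipschitz. Locally so are the $t_j$ and $\theta_{(j)}$, as one sees by cutting the circle at a point outside the family. Hence all our forms are locally sums of expressions $g_0\,dg_1\cdots dg_k$ with Lipschitz $g_i$. Such forms are flat in Whitney's sense, so they restrict to strata and obey Stokes' formula [W, Chs. IX–X].

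**Key lemma.**

(i) *On a stratum (S1), $A_v$ is the form $A_*$ of the outer space if $v\in I$, and the form $A_v$ of the outer space otherwise.*

(ii) *On a stratum (S2), $A_v$ is the form $A_v$ of the factor containing $v$.*

*Proof.* (i) If $v\notin I$, then $(r_{vw},\theta_{vw})=(r_{v*},\theta_{v*})$ for all $w\in I$, and repetitions may be dropped. If $v\in I$, the other points of $I$ have $r_{vw}=0$ and never belong to $S_v(r)$. The remaining points have $(r_{vw},\theta_{vw})=(r_{*w},\theta_{*w})$.

(ii) If $v$ is outer, every collapsing point has $r_{vw}=1$ and $\theta_{vw}=\theta_{v*}$. Together they count as the single boundary point $*$, *even if none of them was real*. If $v$ is inner, every outer point has $r_{vw}=1$ and $\theta_{vw}=0$, so it repeats $\bar0$. ∎

**3.3. The formula.** Place polyvector fields $\gamma_v$ at the interior points and functions $f_j$ at the real points. On their tensor product consider the anticommuting odd operators
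$$\tau_{vw}=\sum_i\frac{\partial}{\partial\eta_i^{(v)}}\frac{\partial}{\partial x_i^{(w)}}.$$
In particular $\tau_{vv}$ is the divergence of the $v$-th factor. Define
$$\mathcal F^s_n(\gamma_1u^{k_1},\dots,\gamma_nu^{k_n})(f_1,\dots,f_m)=\int_{\overline C_{n,m}}\mathrm{mult}\Big[\prod_v(dA_v)^{k_v}\,\exp\sum_v\Big(sA_v\tau_{vv}+\sum_{w\ne v}d\theta_{vw}\tau_{vw}\Big)\,(\gamma_1\otimes\dots\otimes f_m)\Big].\tag4$$
Here mult multiplies the factors and sets $\eta=0$.

Forms and odd variables obey the Koszul rule. The orientations are those for which (4), with $s=0$ and all $k_v=0$, is $\mathcal U$. In particular the simplex $\overline C_{1,m}$ is oriented by $d\theta_{1\bar m}\cdots d\theta_{1\bar1}$.

It is immediate that $\mathcal F^0$ extends $\mathcal U$, and that $\mathcal F^0=\mathcal F^1$ on divergence-free arguments.

**3.4. Proof of Theorem B.**

**3.4.1. The equations.** Let $\mathcal E$ be the integrand of (4). Differentiating the exponential multiplies it by $s\sum_vdA_v\,\tau_{vv}$. Thus $d\mathcal E=\mathcal E\circ\delta$, where $\delta=s\,u\,\mathrm{div}$ acts on the arguments as a derivation.

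So $\int d\mathcal E$ is the term of $(E_n)$ containing $\delta$. Interior points contribute an even number of coordinates, so its sign relative to $b\mathcal F_n^s$ is the same as for $n=1$. There it is the required one, by the boundary formula for a simplex. We now compute the boundary integral.

On a stratum (S2), the angle forms from inner to outer points vanish. By the Key lemma and the Leibniz rule, $\mathcal E$ is the inner integrand inserted into the outer one. As in [K, 6.4.2], these strata give the left side of $(E_n)$.

On a stratum (S1), the divergence of the product of the collapsing fields is $\sum_{v,w\in I}\tau_{vw}$. By the Key lemma, $\mathcal E$ is the outer integrand, with $k_*=\sum_{v\in I}k_v$, evaluated on the product of the factors of
$$\exp\Big(\sum_{v\ne w\in I}(d\theta_{vw}-sA_*)\tau_{vw}\Big)\bigotimes_{v\in I}\gamma_v .$$
The form $A_*$ comes from the outer space.

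For $|I|\ge3$, every product of $2|I|-3$ angle forms has integral zero over the inner space [K, 6.6], so the stratum contributes nothing. For $I=\{v,w\}$ the exponential is
$$1+(d\theta_{vw}-sA_*)(\tau_{vw}+\tau_{wv}).$$
Its integral over the inner circle gives the Schouten bracket. This is the last term of $(E_n)$.

**3.4.2. Cyclicity.** Place $f_0$ at $\bar0$ and integrate over $M$. Total derivatives integrate to zero, so we may use the relation
$$\tau_{vv}+\sum_{w\ne v}\tau_{vw}=0,\tag5$$
where the sum now includes $w=\bar0$.

Move $\bar1$ to $\infty$ by a Möbius transformation and relabel the boundary points cyclically. This multiplies the orientation by $(-1)^m$, preserves $r_{vw}$, and replaces $\theta_{vw}$ by $\theta_{vw}-\theta_{v\bar1}$. Hence it replaces $A_v$ by $A_v-d\theta_{v\bar1}$ and preserves $dA_v$.

For $s=1$ the exponent in (4) changes by $-\sum_vd\theta_{v\bar1}\sum_w\tau_{vw}$, which is zero by (5). Therefore $\mathcal F^1$ takes values in $D_{\rm cycl}$.

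**3.4.3. The first component.** Write $\theta_j=\theta_{1\bar j}$. On $\overline C_{1,m}$ we have
$$A_1=\sum_{j=0}^mt_j\,d\theta_j,\qquad dA_1=\sum_{j=1}^{m-1}d\theta_{j+1}\,d\theta_j .$$
Expanding $(dA_1)^k$ gives $\mathcal F_1^0=\tilde\varphi$.

By the change of variables in 3.4.2, the $m+1$ cyclic shifts of $\mathcal F^0_1$ are obtained by replacing $sA_1$ in the exponent of (4) by $d\theta_j$, for $0\le j\le m$. All the other forms have constant coefficients, and each $t_j$ has mean $1/(m+1)$ on the simplex. Hence $\mathcal F^1_1=P\tilde\varphi=\varphi$.

Every volume form is locally constant in suitable coordinates. So on any $(M,\Omega)$ the map $\varphi$ is a chain map, and $\tilde\varphi$ is cyclic on divergence-free elements. Comparing $\mathcal F_1^0$ with $\mathcal F^1_1$ also gives, for $\gamma\in T^q$,
$$(1-P)\varphi_{\rm HKR}(\gamma)=\pm\frac1{(q+1)!}\sum_{j=1}^q(-1)^jf_j\,(\mathrm{div}\,\gamma)(df_1,\dots,\widehat{df_j},\dots,df_q).\tag6$$

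**3.4.4. Cohomology.** That $\varphi$ is a quasiisomorphism is Shoikhet's theorem. We include a proof that works on any $M$, and also with formal power series as coefficients.

Filter $D$ by order and $\mathfrak g_1$ by polyvector degree. The symbols of order $\ell$ form a cocyclic vector bundle associated with a cocyclic $GL_d$-module. Its Hochschild cohomology is $\Lambda^\ell TM$, placed at $m=\ell$ [K, 4.6.1]. By Connes' exact sequence [L], its cyclic cohomology is $\Lambda^\ell TM$ at each $m=\ell+2k$, $k\ge0$, and zero elsewhere.

By Schur's lemma, the map induced by $\varphi$ from $T^\ell u^k$ to this cohomology is a scalar $c_{\ell,k}$. We have $c_{0,k}\ne0$, because $\varphi(u^k)\neq0$ and there are no cyclic operators of order zero with an odd number of arguments.

Suppose $c_{\ell,k}=0$ with $1\le\ell\le d$. Then $\varphi(\gamma u^k)=b\psi+\psi'$, with $\psi'$ cyclic of order less than $\ell$. Hence $\varphi(u^{k+1}\mathrm{div}\,\gamma)=b\psi'$, and so $c_{\ell-1,k+1}=0$. By induction on $\ell$, no $c_{\ell,k}$ vanishes. ∎

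**3.5.** *Example.* Take the pair $(\xi u,g)$ of 2.1. Use the coordinates $t=\theta_{1\bar1}$, $\theta=\theta_{12}$ and $r=r_{12}$ on $C_{2,1}$. The part of $dA_1$ containing $dr$ is $(t-\theta)\,dr\,d\theta$ for $\theta<t$, and $(1-\theta)\,dr\,(d\theta-dt)$ for $\theta>t$. Hence
$$\mathcal F^s_2(\xi u,g)(f)=\pm\big(\tfrac13\,g\,\xi(f)+\tfrac16\,\xi(g)f\big).$$
Its coboundary is $\pm\frac16\xi(g)f_1f_2$, which accounts for the discrepancy $\frac12-\frac13$.

## 4. Globalization

The next statement is Theorem 2 of [WC]. Its proof there rests on $\mathcal U^{cyc}$, so we derive it from (4).

**Corollary.** *For every $(M,\Omega)$ there is an $L_\infty$-quasiisomorphism $\mathfrak g_1\to D_{\rm cycl}$.*

*Proof.* Work first on the formal disc with its constant volume form. Let $W$ be the Lie algebra of divergence-free vector fields. Extend (4), with $s=1$, to the semidirect product $W\ltimes\mathfrak g_1$ by placing the elements of $W$ at interior points that are *omitted* from all the sets $S_v(r)$. Call the result $\mathcal F'$.

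The arguments of 3.4.1 and 3.4.2 still apply. In (S1), the point $*$ is omitted exactly when all the collapsing points are. In (S2), the only new case is a cluster consisting entirely of $j$ omitted points. Both this stratum and the corresponding term of $(E_n)$ contain the $D^0$-component of $\mathcal U_j(\xi_1,\dots,\xi_j)$, which is zero [K, 7.3].

So $\mathcal F'$ is an $SL_d$-equivariant $L_\infty$-morphism to $D_{\rm cycl}$. On $W$ it equals $\mathcal U$. Thus $\mathcal F'_1(\xi)=\xi$, and $\mathcal F'_j(\xi_1,\dots,\xi_j)=0$ for $j\ge2$.

Moreover $\mathcal F'_j(\xi,\dots)=0$ for $j\ge2$ and $\xi\in\mathfrak{sl}_d\subset W$. Indeed, no $A_v$ depends on the point $w$ carrying $\xi$. The dependence on $z_w$ is therefore through $d\theta_{ww'}$ or $d\theta_{vw}\,d\theta_{ww'}$, and both integrate to zero over $z_w$ [K, 7.3].

Now choose a section of the bundle of volume-preserving formal coordinates modulo $SL_d$ [FS, 3.1]. It gives bundles whose fibres are the formal versions of $\mathfrak g_1$ and $D_{\rm cycl}$. Their flat connections are locally $d+[B,\cdot]$, with $B$ a $W$-valued 1-form. Their de Rham complexes resolve $\mathfrak g_1(M)$ and $D_{\rm cycl}(M)$ ([K, §7], [D]); here we use that Taylor expansion commutes with $\mathrm{div}$ and $P$.

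By the properties above, the twisted maps
$$\sum_j\frac1{j!}\mathcal F'_{j+n}(B,\dots,B,x_1,\dots,x_n)$$
do not depend on the local frame, and they form an $L_\infty$-morphism of the de Rham complexes. Filtering by form degree and applying 3.4.4 shows that it is a quasiisomorphism. ∎

## 5. How far symmetrization goes

We prove Theorem A(i) in 5.2 and Theorem A(ii) in 5.3–5.5.

**5.1. Polygons.** Picture $\psi\in D^m$ as a polygon with sides $f_0,\dots,f_m$. Corner $i\in\mathbb Z/(m+1)$ lies between $f_i$ and $f_{i+1}$.

A *face at corner $i$* is a functional that depends on $f_i,f_{i+1}$ only through their product. The faces at corner 0 are the operators
$$e\psi=f_1\,\psi(f_2,\dots,f_{m+1}).$$

For $\phi\in D^m$ and $\psi\in D^{m'}$, glue the two polygons along their sides number 0:
$$(\phi|\psi)=\int\phi(f_1,\dots,f_m)\,\psi(f_{m+1},\dots,f_{m+m'})\,\Omega,\qquad f_{m+m'}=f_0 .$$
Put $\langle\phi,\psi\rangle=(-1)^{m(m'-1)}N(\phi|\psi)$. This pairing is graded antisymmetric for the Lie degrees.

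Rotating $\phi\circ_i\psi$ until the arguments of $\psi$ come last gives
$$(-1)^{(i-1)(m'-1)}N(\phi\circ_i\psi)=\langle C^i\phi,\psi\rangle.$$
Summing over $i$ gives $N(\phi\circ\psi)=\langle N\phi-\phi,\psi\rangle$. Therefore
$$N[\phi,\psi]=\langle N\phi,\psi\rangle+\langle\phi,N\psi\rangle-2\langle\phi,\psi\rangle.\tag7$$
Since $C\mu=\mu$, we obtain for $\psi\in D^m$
$$Nb\psi=\langle\mu,(N+1)\psi\rangle,\qquad\langle\mu,\psi\rangle=(-1)^{m-1}Ne\psi.\tag8$$

**Lemma.** *The space $P(bD)$ contains $bD_{\rm cycl}$. It also contains every cyclic element of $D^m$ of order less than $m$.*

*Proof.* The first assertion is clear. The operator $N+1$ is invertible, so (8) gives $P(bD)=P(eD)$. This space contains every cyclic sum of faces.

The operators of order at most $m-1$ form a cosimplicial subspace of $D$. By the Dold–Kan decomposition, each such operator with $m$ arguments is a sum of faces and a normalized operator of order at most $m-1$. A normalized operator differentiates all $m$ arguments, so this last summand is zero. ∎

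**5.2. Proof of Theorem A(i).** Choose coordinates in which $\Omega$ is constant. From now on $\delta=u\,\mathrm{div}$. Consider
$$L=P\mathcal F^0_2-\mathcal F^1_2=P(\mathcal F^0_2-\mathcal F_2^1)$$
on the graded symmetric square of $T[u]$. Grade this square by the total power $k$ of $u$.

Every term of $\mathcal F_2^0-\mathcal F_2^1$ contains a divergence. On polyvectors of degrees $\ell_1,\ell_2$, the value of $L$ therefore has order at most $\ell_1+\ell_2-1$. It has $\ell_1+\ell_2+2k-2$ arguments. By the Lemma, it lies in $P(bD)$ when $k\ge1$.

For $k=0$, the kernel of $\delta$ is the symmetric square of $\ker\mathrm{div}$, and $L$ vanishes on it. So in this degree $L=H\delta$ for some homogeneous linear map $H$ from the part $k=1$ to $D_{\rm cycl}$. Extend $H$ by zero to the other values of $k$.

Then $L-H\delta-bH$ takes all its values in $P(bD)$. Write it as $PbK$ with $K$ linear. We get
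$$P(\mathcal F^0_2-bK)=\mathcal F^1_2+H\delta+bH .$$
The right side, together with the first component $\varphi$, satisfies $(E_2)$, because $H\delta+bH$ is a chain map.

Finally, regard $\mathcal F^0$ as a Maurer–Cartan element of the convolution dg Lie algebra $\mathrm{Hom}(S^{\ge1}(\mathfrak g_0[1]),D)$. Its gauge transform by $K$ is an $L_\infty$-morphism $F$ with $F_1=\tilde\varphi$ and $F_2=\mathcal F_2^0-bK$. ∎

**5.3. Differentiation at corners.** For a function $g$ define
$$(\nabla_i(g)\psi)(f_0,\dots,f_m)=\psi(\dots,f_i,gf_{i+1},\dots)-\psi(\dots,f_ig,f_{i+1},\dots).$$
These operators commute and lower the order by one, and $C$ permutes them cyclically. A functional is killed by all the $\nabla_i(g)$ exactly when it is a face at corner $i$.

Write $\nabla_{[i,j]}=\nabla_i\cdots\nabla_j$, each corner carrying its own function, and put $\Theta=\nabla_{[0,m]}$ on $D^m$. The equation $\Theta\psi=0$ means vanishing for all choices of the functions. It is invariant under $C$. We identify operators of order zero with functions.

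We need three formulas.

First, both $b\psi$ and $\langle\mu,\psi\rangle$ equal $(-1)^{m-1}e\psi$ plus faces at the other corners. Hence
$$\nabla_{[1,m+1]}b\psi=\nabla_{[1,m+1]}\langle\mu,\psi\rangle=(-1)^{m-1}e\Theta\psi.\tag9$$
In particular $\Theta$ kills cocycles.

Second, at each of the two corners of $(\phi|\psi)$ shared by both polygons, $\nabla$ is the sum of its actions on the two factors. At any other corner it acts on one factor only. So if $G\in D^q$ has order less than $q$, then
$$\Theta(G|\psi)=(\nabla_{[1,q-1]}G\,|\,\Theta\psi).\tag{10}$$

Third, let $h=\varphi_{\rm HKR}(\gamma)$ with $\gamma\in T^q$. The Leibniz rule gives
$$\nabla_{[0,q-1]}h=h(g_0,\dots,g_{q-1}),\qquad\nabla_{[1,q]}h=(-1)^qh(g_1,\dots,g_q).\tag{11}$$

**5.4. Lemma.** *Let $h$ be as in (11), with $q\geq2$. Let $K\in D^r$, $r\ge1$, and suppose that $NbK$ has order at most $r$. Let $\kappa=\nabla_{[2,r+1]}NbK$, which has order zero and depends on $r$ functions. Then*
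$$\Theta N[h,K]=(q-1)\sum_{i\in\mathbb Z/(q+r)}\pm\,h(g_i,\dots,g_{i+q-1})\,\kappa(g_{i+q},\dots,g_{i+q+r-1}).$$

*Proof.* Suppose first that $J\in D^r$ satisfies $\Theta J=0$. Then $\nabla_{[0,r-1]}J$ and $\nabla_{[1,r]}J$ are faces at the remaining corner:
$$\nabla_{[0,r-1]}J=J_L(f_1,\dots,f_{r-1})f_r,\qquad\nabla_{[1,r]}J=f_1J_R(f_2,\dots,f_r).$$
Put $J^\flat=J_L+(-1)^{r-1}J_R$, using the same ordered list of $r$ functions in both terms.

In $\Theta(h|J)$, a term survives only if one shared corner acts on $h$ and the other on $J$. This leaves one term with $J_L$ and one with $(-1)^qJ_R$. Rotating the second by one step costs the sign $(-1)^{q+r-1}$. So $\Theta\langle h,J\rangle$ is the signed sum of the simultaneous rotations of the $f_i$ and $g_i$ in
$$\int h(g_0,\dots,g_{q-1})\,f_0f_1\cdots f_q\;J^\flat(f_{q+1},\dots,f_{q+r-1})\,\Omega.\tag{12}$$

In $\langle\mu,J\rangle$, only the faces at corners 0 and 1 survive $\nabla_{[2,r+1]}$. They give
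$$\nabla_{[2,r+1]}\langle\mu,J\rangle=f_1f_2\,J^\flat(f_3,\dots,f_{r+1}).\tag{13}$$

If $J$ is also cyclic, then $\langle\mu,J\rangle=bJ$ by (8). The two relevant faces of $bJ$ are $f_1J(f_2,\dots)$ and $J(f_1f_2,\dots)$, with opposite signs. Both become $f_1f_2J_R$ under $\nabla_{[2,r+1]}$. Thus $J^\flat=0$, and $\Theta\langle h,J\rangle=0$.

Now put $K'=(N+1)K$, so that $\langle\mu,K'\rangle=NbK$. The hypothesis and (9) give $\Theta K'=0$. Hence also $\Theta K=\Theta NK=0$.

Apply $\Theta$ to (7). The term $\langle h,NK\rangle$ drops out, because $NK$ is cyclic. By (6), $Nh-(q+1)h$ has order less than $q$, so its contribution vanishes by (10). Therefore
$$\Theta N[h,K]=(q-1)\,\Theta\langle h,K\rangle=(q-1)\,\Theta\langle h,K'\rangle .$$
Formulas (12) and (13) with $J=K'$ finish the proof. ∎

**5.5. Proof of Theorem A(ii).** Suppose $F$ exists. We will find an identity in which exactly one term has 5 in its denominator.

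**5.5.1. Three commuting fields.** Take a chart in which $\Omega$ is constant, and a cutoff function $\chi$ equal to 1 on a ball in the chart. Put
$$\gamma_1=\chi\,x_2\,\eta_1\eta_2,\qquad\gamma_2=\chi\,x_3\,\eta_1\eta_2\eta_3,\qquad\gamma_3=\chi\,\eta_1\eta_2\eta_3.$$
For $i\ne j$, the bracket $[\gamma_i,\gamma_j]$ has degree at least 4 in $\eta_1,\eta_2,\eta_3$, so it vanishes.

Take graded commuting parameters $\epsilon_i$ with $\epsilon_i^2=0$, such that $\gamma=\sum\epsilon_i\gamma_i$ has Lie degree 1. Then $[\gamma,\gamma]=0$, and hence $[\gamma,\delta\gamma]=0$. Set
$$h=\mu+\sum_{n\ge1}\frac1{n!}F_n(\gamma,\dots,\gamma),\qquad\nu'=\sum_{n\ge0}\frac1{n!}F_{n+1}(\delta\gamma,\gamma,\dots,\gamma).$$

The equations for $F$ give $[h,h]=0$ and $[h,\nu']=0$. The first three equations for $PF$ give $\frac12[Ph,Ph]=P\nu'$.

Put $G=(1-P)h$ and $\nu=\nu'+[h,G]$. Then $P\nu'=-[h,G]+\frac12[G,G]$, so
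$$[h,\nu]=0,\qquad N\nu=\tfrac12N[G,G].\tag{14}$$

Subscripts will denote coefficients of monomials in the $\epsilon_i$. Thus $h_i=\varphi_{\rm HKR}(\gamma_i)$ and $bh_{jk}=\pm[h_j,h_k]$.

We have $\nu_i=(1-P)\nu_i'=0$, because $\nu'_i=\pm\tilde\varphi(u\,\mathrm{div}\,\gamma_i)$ is cyclic. Using (7) and $NG=0$, equations (14) become
$$b\nu_{jk}=0,\qquad N\nu_{jk}=\pm2\langle G_j,G_k\rangle,\tag{15}$$
$$b\nu_{123}=\sum\pm[h_i,\nu_{jk}],\qquad N\nu_{123}=\sum\pm2\langle G_i,G_{jk}\rangle .\tag{16}$$
The sums run over the three splittings $\{1,2,3\}=\{i\}\sqcup\{j,k\}$.

Restrict all these operators to the ball. There (6) gives $G_3=0$ and
$$G_1=\pm\tfrac16\Big(f_1\frac{\partial f_2}{\partial x_1}-f_2\frac{\partial f_1}{\partial x_1}\Big),\qquad G_2=\pm\tfrac1{24}\big(f_1\{f_2,f_3\}-f_2\{f_1,f_3\}+f_3\{f_1,f_2\}\big),$$
where $\{\,,\}$ is the Jacobian in $x_1,x_2$. Consequently
$$\nabla_1(g)G_1=\pm\tfrac13\frac{\partial g}{\partial x_1},\qquad\nabla_1(x_1)\nabla_2(x_2)G_2=\pm\tfrac18.\tag{17}$$

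Call an operator *integral* if its coefficients are polynomials over $\mathbb Z[1/6]$. In statements about integrality, the corners carry coordinate functions. The operators $h_i$ and $G_i$ are integral. Integrality is preserved by $C$, by $\nabla$, by the bracket and by the pairing.

**5.5.2. Lemma.** *The operator $\Theta N\nu_{123}$ is integral.*

*Proof.* Let $\nu_{jk}\in D^{r+1}$. By (15) and (6), $N\nu_{jk}$ is integral and has order at most $r$.

By the HKR theorem, $\nu_{jk}=bK_{jk}+\varphi_{\rm HKR}(\beta)$ for some $K_{jk}$ and $\beta$. Apply $N$ and use (6). This expresses $\varphi_{\rm HKR}(\beta)$ as a sum of faces and operators of order at most $r$. Evaluating at a point, on functions vanishing there, and antisymmetrizing kills both kinds of terms. Hence $\beta=0$.

By (16), $\nu_{123}$ differs from $\sum\pm[h_i,K_{jk}]$ by a cocycle, and $\Theta N$ kills cocycles. Now apply Lemma 5.4, with $NbK_{jk}=N\nu_{jk}$. ∎

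**5.5.3. Lemma.** *The operator $\Theta G_{13}$ is integral. The values of $\Theta G_{23}$ on the five rotations of the word*
$$w=(x_1,x_1,x_2,x_2,x_3)$$
*are rational constants. They are all congruent modulo $\mathbb Z[1/6]$ to a number $a$ such that $5a$ is a unit of $\mathbb Z[1/6]$.*

*Proof.* For $\psi\in D^m$, formulas (8) and (9) give
$$\nabla_{[1,m+1]}(m+2-N)b\psi=\pm(m+1)\,e\Theta(1-P)\psi .$$
Take $\psi=h_{j3}$. The bracket $[Ph_j,h_3]$ is cyclic, so $m+2-N$ kills it. Thus
$$(m+1)\,e\Theta G_{j3}=\pm\nabla_{[1,m+1]}(m+2-N)[G_j,h_3].\tag{18}$$
The right side is an integral operator of order zero with constant coefficient. For $j=1$ we have $m+1=4$, which proves the first assertion.

For $j=2$ we have $m+1=5$. By (9), $\Theta h_{23}$ is integral. Hence so is $\Theta(1-C)G_{23}=\Theta(1-C)h_{23}$. The shift $C$ carries no sign on $D^4$, so the values on the rotations of $w$ are congruent.

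Let $a$ be the value on $w$ itself. By (7), $N[G_2,h_3]=2\langle G_2,h_3\rangle$. So (18) reads
$$5a=\pm\nabla_{[1,5]}\big(6[G_2,h_3]-2\langle G_2,h_3\rangle\big),$$
where the corners $1,\dots,5$ of a hexagon carry $x_1,x_1,x_2,x_2,x_3$.

Both $[G_2,h_3]$ and $\langle G_2,h_3\rangle$ are signed sums of six terms. There is one term for each way of cutting the hexagon into a quadrilateral for $h_3$ and a quadrilateral for $G_2$.

A term survives only if $h_3$ receives each of $x_1,x_2,x_3$ exactly once. The corners of its quadrilateral must then be $\{2,3,4,5\}$ or $\{4,5,0,1\}$. In the first case both of its unshared corners carry $x_2$, so the term vanishes.

The second case is the term $h_3(f_1,G_2(f_2,f_3,f_4),f_5)$. By (11) and (17) it contributes $\pm\frac16\cdot\frac18$. Hence $5a=\pm(6\pm2)/48$, which is a unit of $\mathbb Z[1/6]$ for either sign. ∎

**5.5.4.** Apply $\Theta$ to the second equation of (16). The left side is integral by 5.5.2. The term with $G_3$ vanishes, and $\Theta\langle G_2,G_{13}\rangle$ is integral by (10) and 5.5.3. Therefore $\Theta\langle G_1,G_{23}\rangle$ is integral.

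Evaluate it on the word $(x_1,x_1,x_1,x_2,x_2,x_3)$. By (10) and (17), the unshared corner of $G_1$ must carry $x_1$. There are three such terms, and in each of them $G_{23}$ receives a rotation of $w$. The value is thus
$$\tfrac13(\pm a\pm a\pm a)\pmod{\mathbb Z[1/6]}.$$
This is $\pm a$ or $\pm a/3$, and neither lies in $\mathbb Z[1/6]$. The contradiction proves Theorem A(ii). ∎
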